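\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Witt}{Witt}

\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ha}{\widehat{\mathfrak{a}}}
\newcommand{\hg}{\widehat{L\mathfrak{g}}}
\newcommand{\hGr}{\widehat{\Gr}_X}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
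\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[An elementary proof of Virasoro constraints]{An elementary proof of Virasoro constraints in Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Safronov's Virasoro constraints for string solutions of generalized Drinfeld--Sokolov hierarchies. It covers every simply-laced group, every Heisenberg subgroup and every curve. The constraints follow from the residue theorem and an $\mathfrak{sl}_2$ computation, by comparing symbols of quadratic operators. The proof uses no Borel--Weil theorem, no structure theory of highest-weight modules and no finiteness theorem for conformal blocks.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
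\subsection{}

The partition function of two-dimensional quantum gravity is a tau-function of the KdV hierarchy. It is killed by a sequence of second-order differential operators which span half of a Virasoro algebra \cite{DVV}. Kac and Schwarz \cite{KS} traced these equations to the stabilizer of a point of the Sato Grassmannian.

Drinfeld and Sokolov \cite{DS} attached an analogue of KdV to each semisimple group $G$. In the geometric version due to Ben-Zvi and Frenkel \cite{BZF1}, a solution comes from a $G$-bundle on a pointed curve $(X,\infty)$, and the flows reglue the bundle at $\infty$ by elements of a Heisenberg subgroup $A\subset LG$. Safronov \cite{Sa} called a solution \textit{string} if every vector field on $X\backslash\infty$ lifts to a symmetry of the bundle which normalizes $A$. His main theorem \cite[Theorem 17]{Sa} says that, for simply-laced $G$, each such symmetry gives a second-order equation on the tau-function.

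The theorem rests on the vanishing of the operators $S(v)=L_v-L^S_v$. Here $v$ is a vector field on $X\backslash\infty$, the operator $L_v$ is its geometric action on sections of the basic line bundle, and $L_v^S$ is the Sugawara current of the Heisenberg. The proof in \cite{Sa}, the only one we know in this generality, combines four results: Teleman's Borel--Weil theorem \cite{Te}, the Kac--Peterson description of level 1 modules \cite{KP}, the finite-dimensionality of conformal blocks, and the simplicity of the Lie algebra of vector fields. The first three are used to place tau-functions in a finite-dimensional representation, and the fourth makes that representation trivial.

Our proof needs none of the four. Let $T_v$ be the Sugawara current of the whole affine algebra $\hg$. We show that
\[L_v\equiv T_v\equiv L^S_v \pmod{\hg}\]
as operators on sections. The first congruence comes from the residue theorem. The second is a comparison of symbols, based on the relation $e(z)^2=0$ for root vectors $e$, which we prove directly. So $S(v)$ is an element of $\hg$. It commutes with the Heisenberg, hence lies in its center, and so the $S(v)$ commute with one another. Since every vector field is a sum of commutators, $S=0$.

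Beyond the construction of the objects in the statement, we use only textbook facts: the structure of semisimple groups, the Poincar\'e--Birkhoff--Witt theorem, Serre duality on $X$, and the commutation formula \eqref{eq:sugawara} for $T_v$. The argument applies to all sections, whether or not they are invariant under the positive part $A_+$ of $A$. In particular, it covers those Heisenbergs whose space of tau-functions is infinite-dimensional; see the final remark.

Several of the ideas are classical. The two Sugawara constructions are known to agree on irreducible level 1 modules. This is usually derived from vertex operator realizations \cite{KP}, or from unitarity of the coset Virasoro algebra \cite{GKO}; see \cite{Be} for the latter method on curves. Hollowood, Miramontes and S\'anchez Guill\'en \cite[Section 8]{HMS} used vertex operator realizations to obtain Virasoro constraints for a class of genus 0 hierarchies. They also used the fact that the two Virasoro actions differ by elements of the affine algebra. The relation $e(z)^2=0$ on standard modules and its quadratic consequences are well known \cite{LP,Li}. The first congruence is a form of the identity which makes the projective connection on conformal blocks well defined \cite{TUY,BZF2,Lo}, and symbols play a similar role in \cite{Hi}. Our last step is a lighter version of the last step of \cite{Sa}. The simplification comes from working modulo $\hg$, which removes all normal-ordering corrections from the comparison, and from proving $e(z)^2=0$ by a growth estimate, which removes the need to decompose the space of sections.

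Section~\ref{sect:background} fixes the setting. Section~\ref{sect:sugawara} defines the two kinds of Sugawara currents and proves the two congruences (Propositions~\ref{prop:residue} and~\ref{prop:compare}). Section~\ref{sect:string} deduces the Virasoro constraints (Theorem~\ref{thm:main}).

\section{Drinfeld--Sokolov hierarchies}
\label{sect:background}

\subsection{Loop groups}

Let $G$ be a simply-connected, simply-laced semisimple complex group of rank $r$, with Lie algebra $\fg$ and Cartan subalgebra $\fh$. We scale the invariant form $\langle,\rangle$ so that all coroots have square length 2. A \textit{root vector} will mean a root vector for some Cartan subalgebra of $\fg$. Each root vector $e$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $\langle e,f\rangle=1$ and $\langle e,e\rangle=0$.

Put $\cK=\C(\!(z)\!)$, and write $\Res$ for the coefficient of $z^{-1}$. Let $LG=G(\cK)$, $LG_+=G(\C[[z]])$, $L\fg=\fg\otimes\cK$ and $L\fg_n=z^n\fg[[z]]$. The basic central extension $\widehat{LG}$ has Lie algebra $\hg=L\fg\oplus\C$, with cocycle $\Res\langle x',y\rangle$. The Lie algebra $\Witt=\cK\partial_z$ acts on $\hg$ by differentiating loops. For $x\in\fg$ we set $x_m=z^mx$ and $x(z)=\sum_m x_mz^{-m-1}$.

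\subsection{Heisenberg subgroups}
\label{sect:heisenberg}

\subsubsection{}

A \textit{Heisenberg subgroup} $A\subset LG$ is a maximal torus of $G$ over $\cK$. Its Lie algebra $\fa$ is its own normalizer in $L\fg$.

Over the field $\overline{\cK}$ of Puiseux series, $\fa\otimes_{\cK}\overline{\cK}=\Ad_\gamma(\fh\otimes\overline{\cK})$ for some $\gamma\in G(\overline{\cK})$. The substitution $z^\lambda\mapsto e^{2\pi i\lambda}z^\lambda$ multiplies $\gamma$ on the right by a lift of an element $s$ of the Weyl group, the \textit{monodromy}. Thus $\Ad_\gamma$ identifies $\fa$, together with its bilinear form, with the space of series
\[\sum_{\lambda\gg-\infty} u_\lambda z^\lambda,\qquad u_\lambda\in\fh_\lambda:=\Ker(s-e^{-2\pi i\lambda}),\quad\lambda\in\mathbf{Q}.\]
We use this notation for elements of $\fa$, and put $d_\lambda=\dim\fh_\lambda$.

\subsubsection{}

Fix any $\Gamma\in L\fg$ such that $\nabla=\partial_z+\ad\Gamma$ acts on these series by termwise differentiation. For example, take the average of the Galois conjugates of $-\gamma'\gamma^{-1}$, which all agree modulo $\fa\otimes_{\cK}\overline{\cK}$. For $v=\varphi\partial_z$ put $\nabla_v=v+\varphi\Gamma$. The normalizer of $\fa$ in $\Witt\ltimes L\fg$ is
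\[\cA=\{\nabla_v+b\mid v\in\Witt,\ b\in\fa\}\cong\Witt\ltimes\fa.\]
Let $p\colon\cA\rightarrow\Witt$ be the projection.

Denote by $\widehat{A}$ and $\ha$ the preimages of $A$ and $\fa$ in the central extension. We lift $b\in\fa$ to $\hat b=b-\Res\langle\Gamma,b\rangle$. In $\Witt\ltimes\hg$ we then have
\begin{equation}\label{eq:heisenberg}
[\hat a,\hat b]=\Res\langle\nabla a,b\rangle,\qquad
[\nabla_v,\hat b]=\widehat{\varphi\nabla b},\qquad
[\nabla_u,\nabla_v]\in\nabla_{[u,v]}+\C.
\end{equation}
The first formula holds because $\langle[\Gamma,a],b\rangle=0$. In the second, the central term is $\Res\langle(\varphi\Gamma)',b\rangle=-\Res\langle\Gamma,\varphi\nabla b\rangle$. The third is the flatness of a connection in one variable.

\subsection{Grassmannians}

\subsubsection{}

Let $X$ be a smooth connected projective curve with a point $\infty$ and a formal coordinate $z$ at that point. Put
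\[X_0=X\backslash\infty,\qquad LG_-=G(\cO(X_0)),\qquad \cT=H^0(X_0,T_X)\subset\Witt.\]

We recall the standard construction of the phase space and its line bundle \cite{LS,BZF1,BZF2}. The quotient $\hGr=LG_-\backslash LG$ is the scheme of $G$-bundles on $X$ trivialized on the formal disk at $\infty$. It is an $LG_+$-torsor over the smooth connected stack $\Bun_G(X)$, so it is integral and its $\C$-points are dense. The central extension splits over $LG_\pm$, and $LG_-\backslash\widehat{LG}$ defines the basic line bundle $\cL$. The group $\widehat{LG}$ acts on
\[V=H^0(\hGr,\cL),\]
and $1\in\C\subset\hg$ acts as the identity. We may assume $V\neq0$, since otherwise there are no tau-functions.

The Lie algebra $\cT$ acts on $\widehat{LG}$ and preserves $LG_-$. Hence $\cT\ltimes\hg$ acts on $\cL$ and on $V$. For $P\in\hGr$, let $\ev_P\colon V\rightarrow\cL_P\cong\C$ be evaluation. At the identity coset we write $\ev_0$. By construction,
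\begin{equation}\label{eq:base}
\ev_0\circ\, x=0\qquad\text{for } x\in\cT\ltimes(\fg\otimes\cO(X_0)).
\end{equation}

\subsubsection{}

We need only the following formal properties of $V$.

\begin{lm}\label{lm:sections}
\begin{enumerate}
\item Each $\sigma\in V$ is killed by $L\fg_n$ for $n\gg0$.
\item For a root vector $e$ and $\varphi\in\cK$, the operator $\varphi e$ is locally nilpotent on $V$.
\item An $\hg$-submodule of $V$ contained in $\Ker\ev_0$ is zero.
\item The action of $\hg$ on $V$ is faithful.
\end{enumerate}
\end{lm}
\begin{proof}
For every $\C$-algebra $R$ we have
\begin{equation}\label{eq:families}
H^0(\hGr\times\Spec R,\cL)=V\otimes R.
\end{equation}
Indeed, expand a section in a basis of $R$. All but finitely many coefficients vanish on a fixed nonempty affine open subset of $\hGr$, and hence everywhere.

So, for each affine subgroup scheme of $\widehat{LG}$, the space $V$ is a union of finite-dimensional algebraic representations. Taking $LG_+$ gives (1), and taking the additive group $\exp(\C\varphi e)$ gives (2). (The lift of the latter group to $\widehat{LG}$ is unique. It is therefore normalized by a torus which rescales $e$, so its generator has no central term.)

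By (2), a submodule is stable under the groups $\exp(\C\varphi e)$. These generate $G(\cK)$, as $G$ is simply-connected \cite{St}. If the sections in the submodule vanish at one $\C$-point, they therefore vanish at all of them. This proves (3).

If a nonzero element of $\hg$ acts by zero, its image $x\in L\fg$ is nonzero. The ideal generated by $[L\fg,x]$ is a $\cK$-subspace, so it contains the loop algebra of a simple factor of $\fg$. For a coroot $h$ of that factor, $[h_1,h_{-1}]=2$ then acts by zero. This contradiction proves (4).
\end{proof}

\subsection{Tau-function}

Fix $\sigma\in V$. The \textit{tau-function} of $P\in\hGr$ is the function
\[\tau_P(g)=\ev_P(g\sigma),\qquad g\in\widehat{A}.\]
If $\sigma(P)\neq0$ is used to trivialize $\cL_P$, this is the ratio $\sigma(g^{-1}P)/g^{-1}\sigma(P)$ of \cite{Sa}. There $\sigma$ is taken to be $A_+$-invariant, which we do not require. Since $\widehat{A}$ is not reduced, $g$ stands for a point with values in an arbitrary $\C$-algebra $R$. By \eqref{eq:families}, $g\sigma\in V\otimes R$.

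For $a,b\in\ha$, the functions $\ev_P(ag\sigma)$ and $\ev_P(abg\sigma)$ are first and second derivatives of $\tau_P$ along right-invariant vector fields. A quadratic expression $q$ in elements of $\ha$ thus gives a differential operator on $\widehat{A}$ of order at most 2, with
\begin{equation}\label{eq:operator}
(q\tau_P)(g)=\ev_P(qg\sigma).
\end{equation}

\section{Sugawara currents}
\label{sect:sugawara}

\subsection{Symbols}

\begin{defn}
A \textit{quadratic series} is a sum $q=\sum_i a_ib_i$ with $a_i,b_i\in\hg$, such that each $L\fg_n$ contains all but finitely many $b_i$. Its \textit{symbol} is the function
\[\xi\mapsto\sum_i\Res\langle a_i,\xi\rangle\Res\langle b_i,\xi\rangle,\qquad\xi\in L\fg,\]
where central terms are ignored.
\end{defn}

Quadratic series act on $V$ by Lemma~\ref{lm:sections}(1).

\begin{lm}\label{lm:symbol}
A quadratic series with zero symbol acts on $V$ as an element of $\hg$.
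\end{lm}
\begin{proof}
Let $U$ be the enveloping algebra of $\hg$ at level 1, and let $n\geq0$. By the Poincar\'e--Birkhoff--Witt theorem, $U/UL\fg_n$ has associated graded space $\Sym(L\fg/L\fg_n)$. Let $q_n$ be the image of the series in $U/UL\fg_n$. Its degree 2 part is the restriction of the symbol to $L\fg_{-n}=(L\fg/L\fg_n)^*$, which is zero. Hence $q_n\in\hg/L\fg_n$. The $q_n$ are compatible, so they define an element of $\varprojlim\hg/L\fg_n=\hg$. It acts as the series does on every vector killed by some $L\fg_n$.
\end{proof}

\subsection{Currents of the Heisenberg}

\subsubsection{}

If $\lambda+\mu$ is an integer, choose dual bases $u_i$ of $\fh_\lambda$ and $u^i$ of $\fh_\mu$, and put $C_{\lambda,\mu}=\sum_i\widehat{u_iz^\lambda}\,\widehat{u^iz^\mu}$. Normal ordering, denoted by colons, puts the factor of larger degree on the right. The Sugawara current of the vector field $-z^{n+1}\partial_z$ is
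\[L^S_n=\frac12\sum_{\lambda+\mu=n}\no{C_{\lambda,\mu}}+\delta_{n,0}\,\rho,\qquad
\rho=\frac14\sum_{0<\lambda<1}d_\lambda\lambda(1-\lambda).\]
Extending by linearity and continuity gives a quadratic series $L^S_v$ for each $v=\varphi\partial_z\in\Witt$.

Write the orthogonal projection of $\xi\in L\fg$ to $\fa$ as $\xi_\fa=\sum\xi_\lambda z^{-\lambda-1}$, and put $\Omega_\fa(\xi)=\langle\xi_\fa,\xi_\fa\rangle$. The symbol of $C_{\lambda,\mu}$ is $\langle\xi_\lambda,\xi_\mu\rangle$. Hence
\begin{equation}\label{eq:symbolS}
\text{the symbol of $L^S_v$ is } -\tfrac12\Res\varphi\,\Omega_\fa(\xi).
\end{equation}

\subsubsection{}

For completeness we include the usual oscillator computation (cf. \cite[Lecture 2]{KR}).

\begin{lm}\label{lm:oscillator}
On $V$ we have $[L^S_v,\hat b]=\widehat{\varphi\nabla b}$ for $b\in\fa$, and
\[[L^S_n,L^S_m]=(n-m)L^S_{n+m}+\delta_{n,-m}\frac{r}{12}(n^3-n).\]
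\end{lm}
\begin{proof}
By \eqref{eq:heisenberg}, $[C_{\lambda,\mu},\widehat{uz^\nu}]=-\nu(\delta_{\lambda,-\nu}+\delta_{\mu,-\nu})\widehat{uz^{\lambda+\mu+\nu}}$. This gives the first formula, which in turn gives
\[[L^S_n,L^S_m]=-\frac12\sum_{\lambda+\mu=m}(\lambda C_{\lambda+n,\mu}+\mu C_{\lambda,\mu+n}).\]
Normal ordering turns the right side into $\frac{n-m}{2}\sum_{\lambda+\mu=n+m}\no{C_{\lambda,\mu}}$. It changes nothing unless $m=-n$, in which case we may assume $n>0$. Since $C_{\lambda,-\lambda}=\no{C_{\lambda,-\lambda}}+d_\lambda\max(\lambda,0)$, the two corrections in a summand cancel unless $-n<\lambda<0$. The remaining corrections add up to
\[\frac12\sum_{0<\lambda<n}d_\lambda\lambda(n-\lambda)=\frac{r}{12}(n^3-n)+2n\rho,\]
because $\sum_{j=0}^{n-1}(j+\theta)(n-j-\theta)=\frac16(n^3-n)+n\theta(1-\theta)$.
\end{proof}

We write the last relation as $[L^S_u,L^S_v]=L^S_{[u,v]}+c(u,v)$, where $c$ is the Virasoro cocycle of central charge $r$.

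\subsection{Currents of the affine algebra}

\subsubsection{}

We regard $\Sym^2\fg$ as the space of quadratic forms on $\fg$, with $x^2(\xi)=\langle x,\xi\rangle^2$. For $\varphi\in\cK$ and $x\in\fg$, the quadratic series
\[Q(\varphi,x)=-\tfrac12\Res\varphi(z)\no{x(z)^2}\]
has symbol $-\frac12\Res\varphi\,x^2(\xi)$.

In each simple factor of $\fg$, with dual Coxeter number $h^\vee$, choose an orthogonal basis of vectors of square length $1/(1+h^\vee)$. Let $B$ be the union of these bases. Put
\[\Omega=\sum_{x\in B}x^2\in(\Sym^2\fg)^G,\qquad T_v=\sum_{x\in B}Q(\varphi,x)\quad\text{for } v=\varphi\partial_z.\]
Sugawara's formula \cite[Section 12.8]{Ka} states that
\begin{equation}\label{eq:sugawara}
[T_v,y]=\varphi y',\qquad y\in L\fg,
\end{equation}
on any level 1 module in which each vector is killed by some $L\fg_n$.

\subsubsection{}

Here is the first congruence.

\begin{prop}\label{prop:residue}
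For $v\in\cT$, the operator $T_v-v$ on $V$ is a scalar.
\end{prop}
\begin{proof}
Take $\sigma\in\Ker\ev_0$, killed by $L\fg_n$, and $x\in\fg$. Consider the bilinear form
\[\beta(\psi,\chi)=\ev_0\big((\psi x)(\chi x)\sigma\big),\qquad\psi,\chi\in\cK.\]
It is symmetric, because $[\psi x,\chi x]$ is a scalar and $\ev_0\sigma=0$. It vanishes for $\psi\in\cO(X_0)$ by \eqref{eq:base}, and also for $\chi\in z^n\C[[z]]$. So it is a form on
\[\cK/(\cO(X_0)+z^n\C[[z]])=H^1(X,\cO(-n\infty)).\]
By Serre duality, $\beta(\psi,\chi)=\sum_k\Res_\infty(\psi\omega_k)\Res_\infty(\chi\eta_k)$ for finitely many one-forms $\omega_k,\eta_k$ regular on $X_0$. Therefore
\[\ev_0\big(\no{x(z)^2}\sigma\big)\,dz^2=\sum_k\omega_k\eta_k.\]
Contracting with $v$ gives a one-form regular on $X_0$, whose residue at $\infty$ is zero.

Thus $T_v$ preserves $\Ker\ev_0$, that is, $\ev_0\circ\,T_v=\kappa\ev_0$ for some $\kappa\in\C$. The operator $T_v-v-\kappa$ commutes with $\hg$ by \eqref{eq:sugawara}, and its image lies in $\Ker\ev_0$ by \eqref{eq:base}. It is zero by Lemma~\ref{lm:sections}(3).
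\end{proof}

\subsection{Comparison at level 1}

\subsubsection{}

The second congruence rests on the following relation.

\begin{lm}\label{lm:square}
For every root vector $e$ we have $e(z)^2=0$ on $V$.
\end{lm}
\begin{proof}
Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$, and let $\sigma\in V$ be killed by $L\fg_n$ with $n\geq1$. The modes $e_m$ commute with one another, and those with $m\geq n$ kill $\sigma$. On $V[[w]]$ consider the operators
\[E=\sum_{j\geq0}w^je_{n-1-j},\qquad F=f_{n+1}-wf_n.\]
Then $e(w)^2\sigma=w^{-2n}E^2\sigma$, so we must show that $E^2\sigma=0$.

From $[e_k,f_l]=h_{k+l}+k\delta_{k,-l}$ and $[h_k,e_l]=2e_{k+l}$ we get
\[[F,E]=w^{2n}-h_{2n},\qquad [h_{2n},E]=2w^{2n}E+2\sum_{0\leq j<2n}w^je_{3n-1-j}.\]
The last sum commutes with $E$ and kills $\sigma$. Hence $h_{2n}E^k\sigma=2kw^{2n}E^k\sigma$. As $F\sigma=0$, it follows that
\[FE^N\sigma=\sum_{k=0}^{N-1}(1-2k)\,w^{2n}E^{N-1}\sigma=N(2-N)\,w^{2n}E^{N-1}\sigma.\]
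Let $o_N\leq\infty$ be the order of vanishing of $E^N\sigma$ in $w$. The operator $F$ does not lower this order, so $o_N\leq o_{N-1}+2n$ for $N\geq3$. Thus
\[o_N\leq o_2+2n(N-2).\]

On the other hand, let $E_0$ be the sum of the terms of $E$ with $j\leq2n$. It involves finitely many commuting locally nilpotent operators, so $E_0^M\sigma=0$ for some $M$. Since $E-E_0$ is divisible by $w^{2n+1}$, the binomial formula gives
\[o_N\geq(2n+1)(N-M).\]
Letting $N\rightarrow\infty$ in the two bounds, we find $o_2=\infty$.
\end{proof}

\subsubsection{}

The rest of the comparison is finite-dimensional linear algebra.

\begin{prop}\label{prop:compare}
For $v\in\Witt$, the operator $L^S_v-T_v$ acts on $V$ as an element of $\hg$.
\end{prop}
\begin{proof}
Let $I\subset\Sym^2\fg$ be the span of the squares of all root vectors. It is $G$-stable, so for each root $\alpha$ of $\fh$ it contains
\[\tfrac12(\ad f_\alpha)^2(e_\alpha^2)=h_\alpha^2-2e_\alpha f_\alpha.\]
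Let $\Omega_\fh(\xi)$ be the square length of the orthogonal projection of $\xi$ to $\fh$. If $\fg$ is simple, then
\[\sum_{\alpha>0}h_\alpha^2=h^\vee\Omega_\fh,\qquad \sum_{\alpha>0}2e_\alpha f_\alpha=(1+h^\vee)\Omega-\Omega_\fh.\]
The first identity says that the Killing form is $2h^\vee\langle,\rangle$, and the second is the root decomposition of $\langle,\rangle$. Subtracting, we get $\Omega_\fh-\Omega\in I$. Summing over simple factors gives the same for semisimple $\fg$.

Now extend scalars to $\overline{\cK}$ and apply $\Ad_\gamma$, with $\gamma$ as in Section~\ref{sect:heisenberg}. This preserves $\Omega$ and $I\otimes\overline{\cK}$, and takes $\Omega_\fh$ to $\Omega_\fa$. Since $\Omega_\fa-\Omega$ is defined over $\cK$, it lies in $I\otimes\cK$. So
\[\Omega_\fa-\Omega=\sum_e\psi_e\,e^2\]
for finitely many root vectors $e$ and some $\psi_e\in\cK$. By \eqref{eq:symbolS}, the series
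\[L^S_v-T_v-\sum_eQ(\varphi\psi_e,e)\]
has zero symbol. It acts as an element of $\hg$ by Lemma~\ref{lm:symbol}, and the last sum acts by zero by Lemma~\ref{lm:square}.
\end{proof}

\section{String solutions}
\label{sect:string}

\subsection{The action of vector fields}

\subsubsection{}

In place of the simplicity of $\cT$ we use a much easier fact.

\begin{lm}\label{lm:perfect}
We have $[\cT,\cT]=\cT$.
\end{lm}
\begin{proof}
For $v\in\cT$ and $\psi,\chi\in\cO(X_0)$,
\[[v,\psi\chi v]-[\psi v,\chi v]=2\chi\,v(\psi)\,v.\]
Since $X_0$ is smooth and affine, the vector fields $v(\psi)v$ have no common zero. So they generate $\cT$ over $\cO(X_0)$.
\end{proof}

\subsubsection{}

The Virasoro generator of $v\in\cT$ acts on $V$ by the first-order operator
\[L_v=\nabla_v+\epsilon(v).\]
The linear function $\epsilon\colon\cT\rightarrow\C$ is normalized, as in \cite[Section 3.2]{Sa}, so that the $L_v$ obey the same Virasoro relations as the Sugawara currents:
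\begin{equation}\label{eq:normalization}
[L_u,L_v]=L_{[u,v]}+c(u,v),\qquad u,v\in\cT.
\end{equation}
Put $S(v)=L_v-L^S_v$.

\begin{prop}\label{prop:vanishing}
Exactly one $\epsilon$ satisfies \eqref{eq:normalization}. With this choice, $S(v)=0$ on $V$ for all $v\in\cT$.
\end{prop}
\begin{proof}
At first let $\epsilon$ be any linear function. By Propositions~\ref{prop:residue} and~\ref{prop:compare},
\[S(v)=(\varphi\Gamma+\epsilon(v))+(v-T_v)+(T_v-L^S_v)\]
belongs to $\hg$, which we regard as a Lie algebra of operators by Lemma~\ref{lm:sections}(4). It commutes with $\ha$ by \eqref{eq:heisenberg} and Lemma~\ref{lm:oscillator}. As $\fa$ is its own centralizer, $S(v)\in\ha$. Hence each $S(u)$ commutes with both $S(v)$ and $L^S_v$, and so
\[[L_u,L_v]=[L^S_u,L^S_v]=L_{[u,v]}+c(u,v)-S([u,v]).\]

By the last relation in \eqref{eq:heisenberg}, this shows that $S([u,v])$ is a scalar. It also shows that \eqref{eq:normalization} holds if and only if $S$ vanishes on all commutators. By Lemma~\ref{lm:perfect}, every $S(v)$ is a scalar, and \eqref{eq:normalization} is equivalent to $S=0$. This holds for exactly one $\epsilon$.
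\end{proof}

\subsection{Virasoro constraints}

The stabilizer of $P\in\hGr$ in $\cT\ltimes L\fg$ is the space of sections over $X_0$ of the Atiyah bundle of $P$. Let $\cA_{stab}$ be its intersection with $\cA$.

\begin{defn}
The point $P$ is \textit{string} if $p(\cA_{stab})=\cT$.
\end{defn}

Each $a\in\cA_{stab}$ has a unique lift to $\cT\ltimes\hg$ which acts by zero on the fiber $\cL_P$. We denote this lift by $a$ as well, so that $\ev_P\circ\,a=0$. Since $a-L_{p(a)}\in\ha$, the operator
\[a-S(p(a))=(a-L_{p(a)})+L^S_{p(a)}\]
is a quadratic series in elements of $\ha$. It is therefore a second-order differential operator on $\widehat{A}$.

\begin{thm}\label{thm:main}
Let $G$ be simply-laced, and let the curve $X$, the Heisenberg $A$ and the section $\sigma\in H^0(\hGr,\cL)$ be arbitrary. For every $P\in\hGr$ and every $a\in\cA_{stab}$,
\[(a-S(p(a)))\,\tau_P=0.\]
In particular, the tau-function of a string point satisfies such an equation for every vector field on $X_0$.
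\end{thm}
\begin{proof}
By \eqref{eq:operator}, the value of the left side at $g\in\widehat{A}$ is
\[\ev_P(ag\sigma)-\ev_P(S(p(a))g\sigma).\]
The first term is zero because $\ev_P\circ\,a=0$. The second is zero by Proposition~\ref{prop:vanishing}.
\end{proof}

\begin{rem}
The formulas of \cite{Sa} are written for the left action on functions on $\widehat{A}$, which is contragredient to the action on $V$. Passing to that convention reverses the normal ordering and changes the signs of the level, of $\rho$ and of the central charge. The equation itself changes only by an overall sign. Also, modes are indexed there by $\lambda$ times the order of $s$.

The curve is allowed to vary in \cite{Sa}, but $\widehat{A}$ and $\cT$ preserve the fiber $\hGr$, so the theorem concerns only this fiber. The way $\cL$ is extended to varying curves affects the action of $v\in\cT$ only by a constant, which \eqref{eq:normalization} fixes.
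\end{rem}

\begin{rem}
The space $V^{A_+}$ can be infinite-dimensional, even if $A$ is regular in the sense of \cite{Sa}. Take $G=SL_2$ and $X=\C\mathbf{P}^1$. Let $A$ and $A_+$ be the centralizers in $LG$ and $LG_+$ of
\[b=\begin{pmatrix}0&1\\z^3&0\end{pmatrix},\]
which is regular at $z=0$. In $\hg$ we have $[z^ib,z^jb]=(2i+3)\delta_{i+j,-3}$. So $z^{-1}b$ and $z^{-2}b$ commute with $A_+$, and their commutator is 1. They act on $V^{A_+}$, which contains $H^0(\Bun_G(X),\cL)\neq0$, so this space is infinite-dimensional. The finite-dimensionality statement \cite[Proposition 13]{Sa} thus needs a further hypothesis on $A$. Theorem~\ref{thm:main} shows that the Virasoro constraints hold without one.
\end{rem}

\end{document}
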